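\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{{\cal D}}
\def\ord{\mathop{\rm ord}\nolimits}
\newcommand{\result}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

\begin{document}

\title{\bf Orthogonal $q$-Hypergeometric Polynomials\\ with Degree-Dependent Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to Darboux transformations, the orthogonal polynomials given by terminating $q$-hypergeometric series whose term ratio is an arbitrary rational function of $q^n$ and $q^k$, for $q$ not a root of unity. The number of parameters is not restricted, upper and lower parameters may depend on the degree $n$, and no difference equation in the argument is assumed. Every such family is a Darboux transform either of the Askey-Wilson polynomials (possibly degenerate) or of the even $q$-Lommel polynomials. If the lower parameters do not depend on $n$, only the $q$-Askey scheme and the even and odd $q$-Lommel polynomials remain. At $q=1$, the same method answers a question of Bernstein, Gourevitch and Sahi.
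\end{abstract}

\tableofcontents

\section{Introduction}

The best known orthogonal polynomials are terminating hypergeometric or $q$-hypergeometric series. They are collected in the Askey scheme \cite{KLS}, with the Askey-Wilson series $_4\phi_3$ \cite{AW} at the top. Since the work of Bochner \cite{Bo}, the finiteness of such lists has been explained by a second order equation in the argument, see \cite{GH} for the $q$-case. A higher series $_r\phi_s$ need not satisfy such an equation, so this explanation does not tell whether it can be orthogonal.

Chan, Mironov, Morozov and Sleptsov \cite[sec.4]{CMMS} approached this question through the 3-term relation alone. They took two types of $_r\phi_s$ polynomials, tested a necessary determinant condition at small $r$ and $s$, and concluded that the Askey-Wilson polynomials are the largest orthogonal ones. The general pattern was left as a conjecture. When the additional parameters do not depend on the degree $n$, the conclusion is confirmed by the results of Vinet and Zhedanov \cite{VZ} and of Verde-Star \cite{VS}, see also \cite{Ko}. However, the ansatz of \cite{CMMS} allows these parameters to depend on $n$, and then there are other orthogonal series. Among them are the $q$-Lommel polynomials \cite{AI,Is} and some Darboux transforms of the Askey-Wilson polynomials, which are studied in the bispectral problem \cite{HI,Il}.

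The closest earlier result on $n$-dependent parameters is due to Bernstein, Gourevitch and Sahi \cite{BGS}, and concerns $q=1$. They showed that, if only the upper parameters depend on $n$, there are ten families: eight from the Askey scheme and two made from the Lommel polynomials. For an arbitrary rational term ratio, they obtained a structure theorem and asked two questions: which constants occur in its Lommel-like case, and which rational factors preserve orthogonality. They postponed the $q$-case.

In this paper, we treat the $q$-case with an arbitrary rational term ratio. Our results are as follows.
\begin{itemize}
\item Every orthogonal $q$-hypergeometric family is a Darboux transform of a family from the $q$-Askey scheme or of the even $q$-Lommel family, with a base $q^m$ (Theorem 1 in sec.\ref{main}). In the first case, $P_n=\sum_{j=0}^l\kappa_j(q^n)P^0_{n-j}$ with classical $P_n^0$ and rational $\kappa_j$. This is the precise sense in which the Askey-Wilson polynomials are maximal.
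\item If the lower parameters do not depend on $n$, the list is explicit (Theorem 2 in sec.\ref{lower}). This is the $q$-counterpart of the main theorem of \cite{BGS}.
\item At $q=1$, we determine the constants left open in \cite{BGS}, and show that all admissible rational factors come from Darboux transformations (Theorem 3 in sec.\ref{qone}).
\end{itemize}

The paper is composed as follows. In sec.2, we define the class of polynomials and recall the two reference families. In sec.3, we turn the 3-term relation into an identity between rational functions and factorize the term ratio; this step is a $q$-version of the corresponding step in \cite{BGS}. In sec.4, we compare the different points at which the series can terminate, which is our main new tool. In sec.5, we add asymptotic conditions and obtain the list of possible series up to a rational factor. In sec.6, we interpret this factor as a Darboux transformation and state the classification. Finally, sec.7 deals with $q=1$. The notation is collected in the Appendix.

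\section{Hypergeometric orthogonal polynomials: definitions and known families}

Up to sec.7, $q$ is a non-zero complex number which is not a root of unity. We use the variables
\begin{equation}
N=q^n,\qquad K=q^k,\qquad s=K/N,\qquad t=KN .
\end{equation}

\subsection{3-term relation and Darboux transformations}\label{dar}

We call monic polynomials $P_n(x)$, $n\ge0$, orthogonal if
\begin{equation}\label{3t}
xP_n=P_{n+1}+b_nP_n+u_nP_{n-1},\qquad u_n\ne0 .
\end{equation}
Equivalently \cite{Ch}, there is a linear functional with $\langle P_nP_m\rangle=0$ for $n\ne m$ and $\langle P_n^2\rangle\ne0$. Positivity is not required.

Let $T_n$ be the shift $N\to qN$, and let $\D$ be the ring of finite sums $\sum_j\kappa_j(N)T_n^j$, $j\in\Z$, with rational $\kappa_j$. It has no zero divisors, and its left ideals are principal by the Euclidean algorithm. If $b_n=b(q^n)$ and $u_n=u(q^n)$ at large $n$ with rational $b$ and $u$, the family has the recurrence operator
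\begin{equation}
L=T_n+b(N)+u(N)T_n^{-1}\in\D .
\end{equation}
We call $L$ a {\it Darboux transform} of $L_0$ if $LD=DL_0$ for some non-zero $D\in\D$ (cf. \cite{Zh,HI}).

This relation is symmetric, by the following standard argument. Suppose that $GL=L'G$ with $G,L'\in\D$ and $G\neq0$. Right multiplication by $L$ is then an endomorphism of the $\D$-module $\D/\D G$. This module is finite-dimensional over $\C(N)$, so its endomorphisms form a finite-dimensional algebra over $\C$. Hence, there are a non-zero polynomial $\pi$ and a non-zero $G^*\in\D$ such that
\begin{equation}\label{rev}
\pi(L)=G^*G,\qquad\hbox{and therefore}\qquad G^*L'=LG^* .
\end{equation}

\subsection{$q$-hypergeometric families}

Let $X(K)$ be any Laurent polynomial. We expand $P_n$ in the Newton basis with the nodes $X(q^j)$:
\begin{equation}
P_n(x)=\sum_{k=0}^n c(n,k)\,\varphi_k(x),\qquad \varphi_k(x)=\prod_{j=0}^{k-1}\big(x-X(q^j)\big),\qquad c(n,n)=1 .
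\end{equation}
The family is called {\it $q$-hypergeometric} if, at all large $n$, none of these coefficients vanishes and
\begin{equation}\label{def}
\frac{c(n,k-1)}{c(n,k)}=F(q^n,q^k),\qquad 1\le k\le n,
\end{equation}
where $F(N,K)$ is a rational function regular at these points. This is the $q$-analogue of the rational HG families of \cite{BGS}. We add the requirement that the terms are non-zero, as they are in any series $_r\phi_s$ which terminates exactly at $k=n$.

The polynomials of the first and second types in \cite{CMMS} correspond to $X=0$ and $X=\frac12(aK+a^{-1}K^{-1})$. The definition admits any number of upper and lower parameters of the form $aq^{jn}$, $j\in\Z$. It also admits complete sets of conjugate algebraic functions of $q^n$ as parameters.

\subsection{The $q$-Askey scheme}

Take
\begin{equation}\label{Xg}
X=\xi K+\xi_0+\xi'K^{-1},\qquad g(K)=-\xi'K^{-1}+g_0+g_1K+g_2K^2-\xi\beta q^{-1}K^3,\qquad g(1)=0,
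\end{equation}
and define the monic polynomials
\begin{equation}\label{ask}
P^0_n(x)\ \propto\ \sum_{k=0}^n\frac{(q^{-n},\beta q^{n+1};q)_k}{g(q)g(q^2)\cdots g(q^k)}\,\varphi_k(x).
\end{equation}
They satisfy a 3-term relation. This is the uniform description of the $q$-Askey scheme due to Verde-Star, and it covers all families of the scheme except for the continuous $q$-Hermite one \cite{VS}, \cite[secs.2,3]{Ko}. The Askey-Wilson polynomials with parameters $a_1,\ldots,a_4$ are the generic case:
\begin{equation}
X=a_1K+\frac1{a_1K},\qquad \beta=\frac{a_1a_2a_3a_4}{q^2},\qquad g=-\frac{1-K}{a_1K}\prod_{i=2}^4\Big(1-\frac{a_1a_iK}{q}\Big).
\end{equation}

\subsection{$q$-Lommel polynomials}

Al-Salam and Ismail \cite{AI} (see also \cite{Is}) showed that the solution to $W_{n+1}=z(1-aq^n)W_n-\lambda q^{n-1}W_{n-1}$ with $W_{-1}=0$, $W_0=1$ is
\begin{equation}\label{ASI}
W_n(z;a,\lambda)=\sum_{j=0}^{[n/2]}(-\lambda)^jq^{j(j-1)}\frac{(q,a;q)_{n-j}}{(q,a;q)_j\,(q;q)_{n-2j}}\,z^{n-2j}.
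\end{equation}
These are rescaled $q$-Lommel polynomials, and we keep this name at $a=0$ too. Assume that $a\ne1,q^{-1},q^{-2},\ldots$ The even and odd ones give two monic orthogonal families in $x=z^2$:
\begin{align}
E_n(x)&=\frac{W_{2n}(z;a,1)}{(a;q)_{2n}}\ \propto\ {}_4\phi_3\left(\begin{array}{c}q^{-n},\ q^{1-n}/a,\ q^{n+1},\ aq^n\\ -q,\ q^{1/2},\ -q^{1/2}\end{array}\Big|\,q,-aqx\right),\label{En}\\
O_n(x)&=\frac{W_{2n+1}(z;a,1)}{z\,(a;q)_{2n+1}}\ \propto\ {}_4\phi_3\left(\begin{array}{c}q^{-n},\ q^{1-n}/a,\ q^{n+2},\ aq^{n+1}\\ -q,\ q^{3/2},\ -q^{3/2}\end{array}\Big|\,q,-aqx\right).\label{On}
\end{align}
Here $X=0$, and the ratios (\ref{def}), which make sense also at $a=0$, are
\begin{equation}\label{FE}
F_E=-\frac{(1-K^2)(1-K^2/q)}{(s-q)(s-a)(1-t)(1-at/q)},\qquad
F_O=-\frac{(1-K^2)(1-qK^2)}{(s-q)(s-a)(1-qt)(1-at)} .
\end{equation}
The sequence $W_{n-1}(z;aq,q)$ satisfies the same recurrence as $W_n(z;a,1)$. Hence, a second solution to the 3-term relation for $E_n$ is $E'_n=zW_{2n-1}(z;aq,q)/(a;q)_{2n}$. By (\ref{ASI}), the coefficients $e(n,k)$ and $e'(n,k)$ of $x^k$ in $E_n$ and $E'_n$ are related by
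\begin{equation}\label{ee}
\frac{e'(n,k)}{e(n,k)}=\frac{1-K^2}{(1-t)(s-a)},\qquad
\frac{e(n+1,k)}{e'(n,k)}\ \propto\ \frac{(1-t)(1-qt)(1-at)}{(s-q)(1-K^2)},
\end{equation}
where the omitted factor is a rational function of $N$.

\section{The 3-term relation as an equation for the term ratio}

From now on, $P_n$ is an orthogonal $q$-hypergeometric family. In this section, we show that $F$ is built from three polynomials of one variable and one polynomial of two variables. The pattern goes back to Ore \cite{Ore}. Its combination with the 3-term relation at $q=1$ is due to \cite{BGS}.

\subsection{Shifts of the degree}

Since $x\varphi_k=\varphi_{k+1}+X(q^k)\varphi_k$, relation (\ref{3t}) reads
\begin{equation}\label{rec}
c(n,k-1)+X(q^k)c(n,k)=c(n+1,k)+b_nc(n,k)+u_nc(n-1,k).
\end{equation}
At large $n$, one has $c(n,n-j)=c_j(q^n)$ with the rational functions $c_j(N)=\prod_{i=0}^{j-1}F(N,q^{-i}N)$. Then (\ref{rec}) at $k=n$ and $k=n-1$ shows that $b_n=b(q^n)$ and $u_n=u(q^n)$ with rational $b$ and $u\not\equiv0$.

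The function $F$ does depend on $N$. Otherwise $\varphi_n=P_n-F(q^n)P_{n-1}$ at large $n$, so that $\langle\varphi_n\rangle=0$ and $\langle\varphi_nP_{n-1}\rangle\ne0$. This is impossible, because $\varphi_nP_{n-1}$ is a combination of $\varphi_i$ with $i\ge n$.

Now put $\theta_\pm=c(n\pm1,k)/c(n,k)$ and $\Phi=F+X-b$. Relation (\ref{rec}) at $k$ and $k-1$ gives
\begin{equation}
\theta_++u\theta_-=\Phi(N,K),\qquad F(qN,K)\theta_++uF(N/q,K)\theta_-=F(N,K)\Phi(N,K/q).
\end{equation}
The determinant of this system is not identically zero. Hence, there is a rational function $H$ such that $\theta_+=H(q^n,q^k)$ at large $n$ on all but finitely many of the lines $k=n-j$ and $k=j$, $j\ge0$. A rational identity which holds on infinitely many lines holds everywhere, so that
\begin{gather}
F(N,K)+X(K)=H(N,K)+b(N)+\frac{u(N)}{H(N/q,K)},\label{eq}\\
F(qN,K)H(N,K)=F(N,K)H(N,K/q).\label{comp}
\end{gather}
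By (\ref{comp}) and (\ref{def}), the equality $\theta_+=H$ extends to all the lines with $j\geq0$. We can now compare (\ref{eq}) with (\ref{rec}) at $k=0$ and at $k=n$, where one term of (\ref{rec}) is absent. This gives
\begin{equation}\label{ends}
F(N,1)=0,\qquad \frac1{H(N/q,K)}\Big|_{K=N}=0 .
\end{equation}

It is convenient to introduce a formal {\it term} $\psi$ by the rules $T_k^{-1}\psi=F\psi$ and $T_n\psi=H\psi$, where $T_k$ is the shift $K\to qK$. By (\ref{comp}), the two shifts commute on the space $\C(N,K)\psi$, and (\ref{eq}) becomes
\begin{equation}\label{LM}
L\psi=M\psi,\qquad M=T_k^{-1}+X(K).
\end{equation}

\subsection{Zeroes and poles}\label{zp}

By (\ref{comp}), $F$ has the same order along all the lines $N=N_0q^i$, so this order is zero. Let $Z$ be any other irreducible curve in the torus $NK\ne0$, and let $Z_{ij}$ be its image under $(N,K)\to(q^iN,q^jK)$. Denote by $\nu(i,j)$ the order of $T_n^iT_k^j\psi/\psi$ along $Z$.

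The differences $\nu(i,j-1)-\nu(i,j)$ and $\nu(i+1,j)-\nu(i,j)$ are the orders of $F$ and $H$ along $Z_{ij}$, and they vanish for all but finitely many curves. A shift which preserves $Z$ changes $\nu$ by a constant. This constant is the order of one rational function along infinitely many curves, hence it is zero. Thus, $\nu$ is a function of the curve $Z_{ij}$: up to an additive constant, it is the order of $\psi$ there.

By (\ref{LM}), each of the numbers $\nu(i,j-1)$, $\nu(i+1,j)$, $\nu(i-1,j)$ is not less than the minimum of the other two and of $\nu(i,j)$. Since $q$ is not a root of unity, only the curves $N^{m_1}K^{m_2}={\rm const}$ can be preserved by a non-trivial shift. Here $m_1,m_2$ are coprime, and we take $m_2>0$. There are three cases.
\begin{itemize}
\item No shift preserves $Z$. Then $\nu$ is constant outside a finite subset of $\Z^2$. Descending induction in $j$ shows that $\nu$ is nowhere less than this constant.
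\item $m_1=0$. Then $\nu$ depends only on $j$, and $\nu(j-1)\ge\nu(j)$. Thus, $F$ has no poles along the lines $K={\rm const}$.
\item $m_1\ne0$. Then $\nu$ depends only on $p=m_1i+m_2j$, and it is constant near $p=-\infty$ and near $p=+\infty$. The inequality involves the points $p-m_2$, $p\pm m_1$ and $p$. The largest of them occurs only once, hence $\nu(p)\ge\nu(-\infty)$ by induction. If $|m_1|\ne m_2$, the smallest also occurs only once, hence $\nu(p)\ge\nu(+\infty)$, and the two limits coincide.
\end{itemize}
Thus, in the last case, $\nu(+\infty)>\nu(-\infty)$ is possible only for the lines $s={\rm const}$ and $t={\rm const}$. For each such series of lines, we subtract from $\nu$ a step function with the same limits. We place the step far enough to the right for the remainder to be non-negative. The steps give the zeroes of two polynomials $U(s)$ and $V(t)$. The non-negative remainders from the first and the third cases give the divisor of a polynomial $\tau$. Therefore,
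\begin{equation}\label{form}
\boxed{\ F=\frac{g(K)}{U(s)V(t)}\cdot\frac{\tau(N,K/q)}{\tau(N,K)},\qquad H=A(N)\,\frac{V(qt)}{U(s)}\cdot\frac{\tau(qN,K)}{\tau(N,K)}\ }
\end{equation}
Here $g$ collects the zeroes of $F$ along the lines $K={\rm const}$, and the remaining monomial factor is absorbed into the Laurent polynomials $g$, $U$, $V$. The formula for $H$, with a rational $A$, follows from (\ref{comp}). Moving a step further to the right keeps $\tau$ polynomial.

Consider in particular $Z=\{s=1\}$, where $p=j-i$. By (\ref{def}), $\nu(p)=0$ for $p\le0$, and $\nu(1)>0$ by (\ref{ends}). Apply $T_k$ to (\ref{LM}):
\begin{equation}
\psi-T_nT_k\psi=\big(b(N)-X(qK)\big)T_k\psi+u(N)T_n^{-1}T_k\psi .
\end{equation}
The left hand side, divided by $\psi$, vanishes at $s=1$, because $c(n,n)=c(n+1,n+1)$. Hence, $\nu(2)>0$, and by induction
\begin{equation}\label{diag}
\nu(p)=0\quad\hbox{for }p\le0,\qquad \nu(p)>0\quad\hbox{for }p\ge1 .
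\end{equation}

We call a progression $zq^\Z$ a {\it class}, and denote by $[f](z)$ the total order of a rational function $f$ on it. From (\ref{ends}) and (\ref{diag}), we obtain
\begin{equation}\label{one}
[g](1)\ge1,\qquad [U](1)\ge1 .
\end{equation}

\paragraph{Remark.} No non-zero operator from $\D$ annihilates a non-zero element of $\C(N,K)\psi$. Indeed, the orders of such an element along the lines $s=q^p$ still satisfy $\nu(-\infty)<\nu(+\infty)$, so there is a last $p$ with $\nu(p)<\nu(+\infty)$. Along a suitable line, the highest shift $T_n^j$ therefore has a strictly smaller order than all the other shifts.

\section{Termination points of the series}

Each class of zeroes of $U$ is a place where the series can terminate, and it gives a formal solution to the 3-term relation in descending powers of $x$. Such a solution is essentially unique. In this section, we derive two restrictions from this fact. If $X$ is constant, we shift $x$ so that $X=0$.

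\subsection{Uniqueness of the formal solution}

Let $\cal E$ be a vector space over $\C(N)$ with an invertible operator $\Theta$ such that $\Theta f(N)=f(qN)\Theta$. On sequences $y_j\in\cal E$ which vanish at $j\ll0$, define the commuting operators
\begin{equation}
(Ly)_j=\Theta y_{j+1}+b(N)y_j+u(N)\Theta^{-1}y_{j-1},\qquad (My)_j=y_{j+1}+X(q^{-j}N)y_j .
\end{equation}
The operator $M$ is triangular and invertible. We call $y$ a solution if $Ly=My$. By (\ref{rec}), the sequence $c=(c_j)$, with $c_j=0$ for $j<0$, is a solution with values in $\C(N)$. So is $M^ic$ for any $i\in\Z$, and it starts with $1$ at $j=-i$.

The first non-zero entry of any solution is $\Theta$-invariant. Subtracting such entries one after another, we write any solution as
\begin{equation}\label{uniq}
y_j=\sum_{i\le i_0}(M^ic)_j\,f_i,\qquad f_i\in{\cal E},\quad \Theta f_i=f_i .
\end{equation}

\subsection{Leading coefficients}\label{lead}

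Take $\alpha$ and $h\ge1$ such that $[U](\alpha)\ge h$ and $X(\alpha K)=X(K)$. If $h>1$, assume also that $X=0$. Put $K=\alpha e^\epsilon N$ and $\Theta=T_nT_k$, so that $\Theta$ preserves $\epsilon$.

By sec.\ref{zp}, all the terms $y_j=T_k^{-j}\psi$ are multiples of $y_J$, with a fixed large $J$, by functions regular at $\epsilon=0$. For $j\ll0$, these functions are divisible by $\epsilon^h$. Thus, $y$ is a solution with values in ${\cal E}=\C(N)[\epsilon]/(\epsilon^h)\cdot y_J$. Since $y_J$ is not divisible by $\epsilon$, neither is one of the $f_i$ in (\ref{uniq}). This means that $\cal E$ has a $\Theta$-invariant generator. On the other hand, by (\ref{form}),
\begin{equation}
\frac{\Theta\psi}{\psi}=A(N)\,\frac{V(qt)V(q^2t)}{g(qK)}\cdot\frac{\tau(qN,qK)}{\tau(N,K)} .
\end{equation}
Therefore, with $\tilde\alpha=q^{1-J}\alpha e^\epsilon$ and some invertible $\vartheta\in\C(N)[\epsilon]/(\epsilon^h)$,
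\begin{equation}\label{cob}
\frac{g(\tilde\alpha N)}{V(\tilde\alpha N^2)V(q\tilde\alpha N^2)}=A(N)\,\frac{\vartheta(qN,\epsilon)}{\vartheta(N,\epsilon)}\mod\epsilon^h .
\end{equation}
At $\epsilon=0$, we compare the degrees and the total orders on the class of $z$:
\begin{equation}\label{key}
\boxed{\ \deg A=\deg g-4\deg V,\qquad [A](z)=[g](\alpha z)-[V](\alpha z^2)\ }
\end{equation}
The value $\alpha=1$ is always allowed, and the left hand sides do not depend on $\alpha$.

If $h\ge2$, take the logarithmic $\epsilon$-derivative of (\ref{cob}). The right hand side becomes a difference $f(qN)-f(N)$ with a rational $f$, so its residues in the variable $\log N$ sum to zero over each class. On the left hand side, $\partial_\epsilon$ acts as $N\partial_N$ on $g$ and as $\frac12N\partial_N$ on $V$. Hence,
\begin{equation}\label{mult}
X=0,\quad [U](\alpha)\ge2\qquad\Longrightarrow\qquad [V](\alpha z^2)=2[g](\alpha z),\qquad [A](z)=-[g](\alpha z).
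\end{equation}
If $h\ge3$, the double poles of the second derivative similarly give $[V](\alpha z^2)=4[g](\alpha z)$. Together with (\ref{mult}), this contradicts (\ref{one}). Thus, $[U]\le2$ when $X=0$.

\subsection{Two terminating solutions}\label{two}

Suppose now that $[A](z)>0$ for some $z$, and take $\alpha$ as above, with $h=1$. The invariant generator identifies $\cal E$ with $\C(N)$. Then (\ref{uniq}) reads $y=f(M)c$, where $f$ is a non-zero Laurent series in $M^{-1}$ with constant coefficients. We are going to show that $f$ is a monomial.

\paragraph{The series $f$ is rational.} For $j\ge J$,
\begin{equation}
y_j=\vartheta_0(N)\,\tau(N,\alpha q^{-j}N)\prod_{i=J}^{j-1}\frac{g(\alpha q^{-i}N)}{U(\alpha q^{-i})V(\alpha q^{-i}N^2)},
\end{equation}
where $\vartheta_0$ is a fixed rational function and $U(\alpha q^{-i})\ne0$. Consider the point $N=zq^n$ with a large $n$. The factors $g$ vanish there for $i=n+O(1)$, with the total order $[g](\alpha z)$. The factors $V$ vanish only later, for $i=2n+O(1)$, and their total order $[V](\alpha z^2)$ is smaller by (\ref{key}). Hence, at this point, all $y_j$ are regular and only finitely many are non-zero. The same is true for $c_j$, which is the case $\alpha=1$.

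Any two finite numerical sequences can be written as $p_1(M)v$ and $p_2(M)v$, where $p_1,p_2$ are polynomials and $v$ has a single non-zero entry far to the right. The operator $M$ does not shift $N$, so we can evaluate $y=f(M)c$ at our point. Since $c_0=1$, this gives $p_2\neq0$ and $f=p_1/p_2$.

\paragraph{The series $f$ is a monomial.} Now $p_2(M)y=p_1(M)c$ for all $N$. At large $j$, the two sides are $R_2y_j$ and $R_1c_j$, where $R_1$ and $R_2$ are rational functions of $N$ and $K=q^{-j}N$. Here $R_1=p_1(M)\psi/\psi$ is non-zero, because $p_1(M)c\ne0$. Thus, $y_j=Rc_j$ at large $j$, with $R=R_1/R_2$. This means that the term $R\psi$ has the ratios $F(N,\alpha K)$ and $H(N,\alpha K)$, and that $p_2(M)R\psi=p_1(M)\psi$.

In particular, $[U]$ is invariant under multiplication by $\alpha$, so that $\alpha^r=q^l$ for some integers $r\ge1$ and $l$. Extend the substitution $K\to\alpha K$ to an operator $S$ on $\C(N,K)\psi$ by $S\psi=R\psi$. It commutes with $T_n$, $T_k$ and $M$. The terms $S^r\psi$ and $T_k^l\psi$ have the same ratios, so they differ by a constant factor $\lambda$. Hence,
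\begin{equation}
\lambda\,p_2(M)^r\,T_k^l\psi=p_1(M)^r\psi .
\end{equation}
If $X=0$, then $T_k=M^{-1}$. If $X$ is not constant, then $\alpha$ is a root of unity and $l=0$. In both cases, $f(M)^r=\lambda M^{-l}$. Since $f$ is rational, $i=l/r$ is an integer and $y_j={\rm const}\cdot c_{j-i}$. Therefore, $F(N,\alpha K)=F(N,q^iK)$, and $\omega=\alpha q^{-i}$ satisfies $\omega^r=1$. Thus, we see that
\result{if $[A]$ is positive somewhere, $[U](\alpha)\ge1$ and $X(\alpha K)=X(K)$, then the class of $\alpha$ contains a root of unity $\omega$ such that $F(N,\omega K)=F(N,K)$.}

\section{Asymptotics and the list of possible series}

In this section, we determine $U$, $V$ and $g$ up to shifts of their zeroes by powers of $q$. We write $\mu_m$ for the group of $m$-th roots of unity, and $1_B$ for the indicator function of a set $B$ of classes.

\subsection{Four limits}

Let $d\ge1$ and $d'\ge0$ be the numbers of non-zero roots of $U$ and $V$. Put
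\begin{equation}
\begin{array}{lll}
\sigma=\deg V-\deg U,\quad&\rho=\deg g-\deg U-\deg V,\quad& w=d+\sigma=d'-\sigma',\\[3pt]
\sigma'=\ord U-\ord V,&\rho'=\ord U+\ord V-\ord g,& w'=d+\sigma'=d'-\sigma .
\end{array}
\end{equation}
Then $w+w'=d+d'>0$, and $g$ has $d+d'+\rho+\rho'$ non-zero roots. The inversion $(q,N,K)\to(q^{-1},N^{-1},K^{-1})$ only rewrites the same family. It exchanges $\sigma,\rho,w$ with $\sigma',\rho',w'$ and preserves $d$ and $d'$. So it is enough to describe two of the four limits $K\to0,\infty$ and $N\to0,\infty$.

\paragraph{The limit $K\to\infty$.} By (\ref{form}), $H$ has degree $\sigma$ in $K$, and $F\sim{\rm const}\cdot N^{-\sigma}K^\rho$. If $\sigma=0$, then $F+X$ is bounded by (\ref{eq}). If $\sigma\ne0$, the right hand side of (\ref{eq}) has degree exactly $|\sigma|$. The leading terms of $F$ and $X$ cannot cancel, because of the factor $N^{-\sigma}$. Hence,
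\begin{equation}\label{Kinf}
\sigma\ne0\quad\Longrightarrow\quad\max(\rho,\deg X)=|\sigma| .
\end{equation}

\paragraph{The limit $N\to\infty$.} Here $F\sim N^{-w}f(K)$ and $H\sim\eta N^pK^w$, with a constant $\eta$ and an integer $p$. The rational function $f$ satisfies $[f]=[g]$. It behaves as $K^{\rho+d}$ at infinity and as $K^{-\rho'-d'}$ at zero. If $w\ne0$, the leading terms of the three summands on the right hand side of (\ref{eq}) cannot cancel, since they contain different powers of $K$. Hence,
\begin{equation}\label{Ninf}
w\ne0\quad\Longrightarrow\quad\hbox{the leading coefficient of $F+X$ at $N\to\infty$ is }\ \eta_+K^w+\eta_0+\eta_-K^{-w}.
\end{equation}

We say that the family is of the {\it Askey type} if, possibly after the inversion,
\begin{equation}\label{AT}
\begin{array}{c}
X=\xi K^d+\xi_0+\xi'K^{-d},\qquad [U]=1_{\mu_d},\qquad d'\in\{0,d\},\qquad\sigma'=0,\\[3pt]
\hbox{and $F$ depends on $K$ only through }K^d .
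\end{array}
\end{equation}

\subsection{Non-constant nodes}

Let $X$ be non-constant. If $w>0$, then $F\to0$ at $N\to\infty$, and the trinomial in (\ref{Ninf}) is $X$ itself. The same holds for $w'$, and at least one of $w,w'$ is positive. Hence,
\begin{equation}
X=\xi K^m+\xi_0+\xi'K^{-m},\qquad m\geq1,
\end{equation}
and each of $w,w'$ is either equal to $m$ or non-positive. Using the inversion, we assume that $\xi\ne0$.

\paragraph{The case $\sigma=0$.} Here $F\sim-\xi K^m$ at $K\to\infty$. For $\omega\in\mu_m$, the functions $\tilde F=F(N,\omega K)$ and $\tilde H=H(N,\omega K)$ also satisfy (\ref{eq}) and (\ref{comp}). Suppose that $\tilde H/H=1+\varepsilon(N)K^{-r}+\ldots$ with $r\ge1$ and $\varepsilon\ne0$. Then $\tilde F/F=1+O(K^{-r-m})$ by (\ref{eq}), and (\ref{comp}) gives $(q^r-1)\varepsilon=0$, which is impossible. Thus, $\tilde H=H$ and $\tilde F=F$.

It follows that $[U]$ and $[V]$ are $\mu_m$-invariant. Since $w=d$ and $w'=d'$, we obtain $d=m$, $[U]=1_{\mu_m}$ and $d'\in\{0,m\}$. After the inversion, this is (\ref{AT}).

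\paragraph{The case $\sigma\ne0$.} By (\ref{Kinf}), $|\sigma|\ge m$. Since $\sigma=w-d<m$ and $w'=d'-\sigma\le m$, we have $\sigma=-m$, $d'=0$ and $\rho\le m$. Put $\delta=\rho+m\le2m$, and let $N\to\infty$ at fixed $s$. By (\ref{form}) and the first equality in (\ref{key}),
\begin{equation}
H\sim\frac{N^\delta}{Y(s)},\qquad \frac FH\to\zeta s^\delta,\qquad\zeta\ne0 .
\end{equation}
The rational function $Y$ satisfies $[Y]=[U]$. It behaves as $s^m$ at infinity and as $s^{-w}$ at zero. The leading order of (\ref{eq}) is
\begin{equation}\label{ric}
\varepsilon_1\frac{\zeta s^\delta-1}{Y(s)}+\varepsilon_2\,\xi s^m=\bar b+\bar u\,Y(qs),
\end{equation}
with constant $\bar b,\bar u$. Here $\varepsilon_1=1$ for $\delta\ge m$, $\varepsilon_2=1$ for $\delta\le m$, and they are zero otherwise.

The left hand side has a pole at $s=\infty$. Hence, $\bar u\ne0$ and the pole has order $m$, which means that $\delta\le m$ or $\delta=2m$. If $w$ were positive, only the right hand side would have a pole at $s=0$. Hence, $d=w+m\le m$.

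For $\omega\in\mu_m$, the function $Y(\omega s)$ also satisfies (\ref{ric}). Suppose that $Y(\omega s)/Y(s)=1+\varepsilon s^{-r}+\ldots$ at infinity, with $\varepsilon\neq0$. If $\delta\le m$, this substitution changes the left hand side by $O(s^{-r})$, and the right hand side by a term of exact order $s^{m-r}$. If $\delta=2m$, the relative changes of the two sides are $-\varepsilon s^{-r}$ and $\varepsilon q^{-r}s^{-r}$, so that $q^r=-1$. Both are impossible.

Thus, $[U]$ is $\mu_m$-invariant, so that $d=m$, $[U]=1_{\mu_m}$ and $\sigma'=0$. Since $d'=0$, we have $[A](1)=[g](1)>0$. By sec.\ref{two}, $F$ is $\mu_m$-invariant, and we again obtain (\ref{AT}).

\subsection{Monomial basis}\label{mono}

Let $X=0$. If $w\ne0$, the trinomial in (\ref{Ninf}) is $f$. It has a non-zero root by (\ref{one}), so at least two of its coefficients are non-zero. Therefore,
\begin{equation}\label{tri}
w\ne0\quad\Longrightarrow\quad \rho+d,\ \rho'+d'\in\{0,|w|\},\qquad [g]=1_{\mu_{|w|}}\ \hbox{ or }\ [g]=1_{\mu_{|w|}}+1_{z_0\mu_{|w|}}
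\end{equation}
for some $z_0$.

If $\sigma<0$, then (\ref{Kinf}) gives $\rho+d=d-\sigma>|w|$, so that $w=0$. If $\sigma'>0$, then either $d'>0$ and $\rho'+d'=d'+\sigma'>|w|$, or $d'=0$ and $\sigma<0$; again $w=0$. By the inversion, each of $\sigma'<0$ and $\sigma>0$ implies $w'=0$. Since $w$ and $w'$ are not both zero, only two possibilities remain up to the inversion:
\begin{equation}
{\rm (i)}\ \ \sigma=\sigma'=0,\ \ d'=d=w;\qquad\qquad {\rm (ii)}\ \ \sigma=-d,\ \ \sigma'=d',\ \ \rho=d,\ \ w'=d+d' .
\end{equation}
Below, we denote $\chi_m(z)=1_{\mu_m}(z^2)$, that is, $\chi_m=1_{\mu_{2m}}+1_{\sqrt q\,\mu_{2m}}$.

\paragraph{Case (ii) with $d'>0$.} Here $\rho'=d'$, and the leading terms of $F$ and $H$ at $K\to0$ coincide by (\ref{eq}). The leading coefficient of $F$ is a monomial in $N$, hence $[A]=0$. Then (\ref{key}) gives $[g](z)=[V](z^2)$. Counting the roots, we get $2(d+d')=4d'$, that is, $d'=d$.

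By (\ref{tri}) applied to $w'$, we have $[g]\ge1_{\mu_{2d}}$. Hence, $[V]=1_{\mu_d}$ and $[g]=\chi_d$. If $[U](\alpha)\ge1$, then (\ref{key}) at $z=1/\alpha$ gives $[V](1/\alpha)\ge1$, so that $\alpha\in\mu_d$. Multiple classes are excluded by (\ref{mult}). Thus, $[U]=1_{\mu_d}$.

\paragraph{The cases where $[A]$ is positive somewhere.} These include (ii) with $d'=0$, where $[A]=[g]$, and a part of (i). By (\ref{mult}), $[U]\le1$. The roots of unity $\omega$ with $F(N,\omega K)=F(N,K)$ form a finite group. This group preserves $[U]$ and, by sec.\ref{two}, contains its support. So it is $\mu_d$, and we obtain (\ref{AT}).

\paragraph{Case (i) with $[A]\le0$.} Here $[g]\ge1_{\mu_d}$. Putting $z=\omega/\alpha$ in (\ref{key}), we get
\begin{equation}\label{Vlow}
[V](\omega^2/\alpha)\ge1\qquad\hbox{whenever }\ \omega\in\mu_d\ \hbox{ and }\ [U](\alpha)\ge1 .
\end{equation}
\begin{itemize}
\item Suppose that $[U](\alpha)=2$ for some $\alpha$. By (\ref{mult}), $[g]$ is invariant under multiplication by $-1$ and by $\sqrt q$. Since $g$ has at most $2d$ non-zero roots, $d=2m$ is even and $[g]=\chi_m$. Then (\ref{mult}) gives $[V]=2\cdot1_{\alpha^{-1}\mu_m}$. By (\ref{Vlow}), the support of $[U]$ lies in $\alpha\mu_m$, and it contains $1$. Since $[U]\le2$, we get $[U]=[V]=2\cdot1_{\mu_m}$.
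\item Suppose that $[U]\le1$ and $d$ is odd. Then (\ref{Vlow}) gives first $[V]=1_{\mu_d}$, and then $[U]=1_{\mu_d}$.
\item Suppose that $[U]\le1$ and $d=2m$. The support of $[U]$ contains a class $\alpha\notin\mu_m$, and (\ref{Vlow}) gives $[V]=1_{\mu_m}+1_{\alpha^{-1}\mu_m}$ and $[U]=1_{\mu_m}+1_{\alpha\mu_m}$. Comparing (\ref{key}) at $\alpha$ and at $1$, we get $[g](\alpha z)-[g](z)=\chi_m(\alpha z)-\chi_m(z)$. So $[g]-\chi_m$ is invariant under $\alpha$. If it is not zero, its negative part is supported exactly on $\sqrt q\,\mu_d$ by (\ref{tri}). Then $\alpha\in\mu_d$, and $[U]=[V]=1_{\mu_d}$.
\end{itemize}

It remains to consider the situation where $[U]=[V]=1_{\mu_d}$, and either $d$ is odd or $[g]\ne\chi_{d/2}$. We show that it is of the Askey type. The functions $[U],[V],[g]$ are $\mu_d$-invariant, $\sigma=0$, and $d$ divides $\rho$. Hence, $\psi=R\psi^1$, where $R$ is rational and both ratios of $\psi^1$ depend on $K$ only through $\hat K=K^d$. Write $R=\sum_{i=0}^{d-1}R_i$ with $R_i\in K^i\,\C(N,\hat K)$. Each $R_i\psi^1$ satisfies (\ref{LM}) with the same $L$. We have to show that only one $R_i$ is non-zero.

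Suppose that $R_i$ and $R_j$ are non-zero, $i\ne j$. Let $f_i$ and $\eta_i$ be the data $f$ and $\eta$ of the term $R_i\psi^1$ at $N\to\infty$. By (\ref{eq}), $f_i(\hat K)=f_*(\eta_i\hat K)$, where the trinomial $f_*$ does not depend on $i$. Put $\zeta=\eta_j/\eta_i$. Taking the leading coefficient of $R_j/R_i$, we find a rational function $\bar R$ such that
\begin{equation}
\frac{f_i(\zeta\hat K)}{f_i(\hat K)}=\frac{f_j(\hat K)}{f_i(\hat K)}=q^{i-j}\,\frac{\bar R(q^{-d}\hat K)}{\bar R(\hat K)} .
\end{equation}
The function $f_i$ has a simple pole at $\hat K=0$ or at $\hat K=\infty$. Evaluating there, we get $\zeta^{\pm1}\in q^{i-j+d\Z}$. At the same time, $\zeta$ permutes the one or two non-zero roots of $f_i$ modulo $q^{d\Z}$. So there are two roots, $d$ is even, and the ratio of the roots lies in $q^{d/2+d\Z}$. This means that $[g]=\chi_{d/2}$, contrary to our assumption.

\subsection{The list}\label{list}

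We have shown that, up to the inversion, every family is either of the Askey type (\ref{AT}), or has $X=0$ and belongs to one of the two lines of the following table:
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
[U]&[V]&[g]&\sigma&\rho&\hbox{parameter $a$ in (\ref{FE}) with the base }q^m\\
\hline
1_{\mu_m}+1_{\alpha\mu_m}&1_{\mu_m}+1_{\alpha^{-1}\mu_m}&\chi_m&0&0&\alpha^m\\
1_{\mu_m}&1_{\mu_m}&\chi_m&-m&m&0\\
\hline
\end{array}
$$
In the first line, $\rho=0$ because $\rho,\rho'\le0$ and $g$ has $2d$ non-zero roots. We choose $\alpha$ in its class so that $a\ne1,q^{-m},q^{-2m},\ldots$ These are exactly the data of $F_E$ with $q,N,K$ replaced by their $m$-th powers. We say that such families are of the {\it Lommel type}.

\section{Rational factors as Darboux transformations}

In this section, we show that the factor $\tau$ is produced by an operator from $\D$.

\subsection{The Askey type}\label{AD}

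Under (\ref{AT}), all the divisors in sec.\ref{zp} are $\mu_d$-invariant. By (\ref{diag}), we can take $U=1-(s/q)^d$ and still have a polynomial $\tau$. We can also take $V=1-\beta_0t^d$, with $\beta_0=0$ if $d'=0$, and normalize $\tau$ so that $\tau(N,0)\ne0$. Then $g$ and $\tau$ depend on $K$ only through $K^d$. To shorten the formulas, we write $q,K,s,t$ for their $d$-th powers. The coefficients remain rational functions of the original $N$.

Let $l$ be the degree of $\tau$ in $K$, and put
\begin{equation}
\beta=\beta_0q^l,\qquad R=\frac{\tau}{(\beta_0qt;q)_l},\qquad F^0=\frac{g(K)}{(1-s/q)(1-\beta t)},\qquad\hbox{so that}\quad F=F^0\,\frac{R(N,K/q)}{R(N,K)} .
\end{equation}
At $K\to0$, the sum $F+X$ is bounded, $F=O(K^{-1})$, and $F^0/F=1+O(K)$. Hence, $F^0+X$ is bounded there. If $\beta\ne0$, the same holds at $K\to\infty$. If $\beta=0$, then $F^0+X=O(K)$ at infinity by (\ref{Kinf}). In both cases,
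\begin{equation}\label{quad}
g(K)+X(K)(1-s/q)(1-\beta t)\quad\hbox{is a polynomial of degree at most 2 in }K .
\end{equation}
Also $g(1)=0$ by (\ref{ends}), and $g(q^k)\ne0$ for $k\ge1$ by (\ref{def}). So $g$ has exactly the form (\ref{Xg}), and $F^0$ is the term ratio of the family (\ref{ask}).

Let $c^0(n,k)$ be the coefficients of $P^0_n$. Multiply $R$ by a function of $N$ so that $R(N,N)=1$. At large $n$, both $F$ and $F^0$ are regular and non-zero at all the points with $1\le k\le n$. Descending from $k=n$, we obtain
\begin{equation}\label{cR}
c(n,k)=R(q^n,q^k)\,c^0(n,k),\qquad0\le k\le n .
\end{equation}
On the other hand, up to a factor rational in $N$,
\begin{equation}\label{shift}
\frac{c^0(n-j,k)}{c^0(n,k)}\ \propto\ \frac{(s;q)_j\,(\beta_0qt;q)_{l-j}}{(\beta_0qt;q)_l},\qquad j=0,\ldots,l .
\end{equation}
The values of these $l+1$ numerators at $s=1,q^{-1},\ldots,q^{-l}$ form a non-degenerate triangular matrix. So the numerators are a basis of the polynomials of degree at most $l$ in $K$ over $\C(N)$. Expanding $\tau$ in this basis, we get $P_n=DP^0_n$ with $D=\sum_{j=0}^l\kappa_j(N)T_n^{-j}$.

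For the terms, this reads $\psi=D\psi^0$ with $\psi^0=\psi/R$. Applying $M$, we find $(LD-DL_0)\psi^0=0$, where $L_0$ is the recurrence operator of $P_n^0$. By the Remark in sec.\ref{zp}, $LD=DL_0$.

\subsection{The Lommel type}\label{LD}

The data in the table determine $F$ up to a constant and a factor $R(N,K/q)/R(N,K)$. The constant is removed by rescaling $x$. Normalizing $R$ as before, we obtain $c(n,k)=R(q^n,q^k)e(n,k)$ at large $n$, where $E_n$ has the base $q^m$. Thus, the terms $e$ and $e'$ of $E_n$ and $E'_n$ lie in $\C(N,K)\psi$. They satisfy $L_0e=Me$ and $L_0e'=Me'$, where $L_0$ is now the recurrence operator of $E_n$.

Move the zeroes of $U$ and $V$ for the term $e$ far enough to the right, as in sec.\ref{zp}, and clear the denominators which depend only on $K$. This can be done in a $\mu_m$-invariant way. We get a term $\psi^1$ with three properties:
\begin{itemize}
\item its ratios depend on $K$ only through $K^m$;
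\item $T_n\psi^1/\psi^1=A^1(N)V^1(qt)/U^1(s)$, where $U^1,V^1$ are polynomials of degree at most 2 in $s^m,t^m$;
\item $\psi/\psi^1$ is a polynomial in $K$, while $e/\psi^1$ and $e'/\psi^1$ are polynomials in $K^m$.
\end{itemize}
Split the polynomial $\psi/\psi^1$ according to the exponents of $K$ modulo $m$. Each part gives a solution to (\ref{LM}). Take a non-zero one and write it as $s^i\hat\psi$, where $\hat\psi/\psi^1$ is a polynomial in $K^m$. Removing the factor $s^i$ replaces $b,u$ by $q^ib,q^{2i}u$, which is one more rescaling of $x$. After this rescaling, $L\hat\psi=M\hat\psi$. We again write $q,K,s,t$ for their $m$-th powers.

\paragraph{Independence.} Arrange the shifts of $e$ and $e'$ in the chain $\ldots,e,e',T_ne,T_ne',\ldots$ By (\ref{ee}), the ratio of each member to the previous one has a pole along some line $s={\rm const}$, and has no zeroes along such lines. At $a=0$, we include the line $s=0$ here. So the last member of any finite combination has, along one of these lines, a higher pole than all the others. Therefore, $De+D'e'=0$ with $D,D'\in\D$ implies $D=D'=0$.

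\paragraph{A linear relation.} Consider the $3(2l+1)$ terms $T_n^j\hat\psi$, $T_n^je$, $T_n^je'$ with $|j|\le l$. Divide them by $\psi^1$ and multiply by $\prod_{i=0}^{l-1}U^1(q^{-i}s)V^1(q^{-i}t)$. They become polynomials in $K$ of degree at most $4l+O(1)$. So at large $l$ they are linearly dependent over $\C(N)$:
\begin{equation}\label{rel}
G\hat\psi=D_1e+D_2e',\qquad G,D_1,D_2\in\D .
\end{equation}
By the independence, $G\ne0$, and $G$ determines $D_1$ and $D_2$. By the Remark in sec.\ref{zp}, one of the $D_i$ is non-zero.

\paragraph{The intertwiner.} The operators $G$ which occur in (\ref{rel}) form, together with zero, a left ideal. Choose $G$ to be its generator. Applying $M$ to (\ref{rel}), we get another such relation, with the operators $GL$, $D_1L_0$, $D_2L_0$. Hence, there is $L'\in\D$ such that $GL=L'G$ and $D_iL_0=L'D_i$. Take $G^*$ from (\ref{rev}) and a non-zero $D_i$. Then $D=G^*D_i$ satisfies $LD=DL_0$.

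Finally, (\ref{rev}) applied to $D$ shows that $D$ is injective on the two-dimensional space of solutions to $L_0y=xy$ over $\C(x)$. So it maps this space onto the solutions to $Ly=xy$, and one of them is $P_n$.

\subsection{The classification}\label{main}

Combining sec.\ref{list} with the last two subsections, we arrive at our main result. Negative $m$ accounts for the inversion.

\result{{\bf Theorem 1.} Let $q$ be not a root of unity, and let $P_n$ be an orthogonal $q$-hypergeometric family. Then there is an integer $m\ne0$ such that one of the following holds at all large $n$.

\smallskip
{\bf (A)} There are a family $P_n^0$ of the form (\ref{ask}) with the base $q^m$ and the same Newton basis, and rational functions $\kappa_j$, such that
$$P_n(x)=\sum_{j=0}^l\kappa_j(q^n)\,P^0_{n-j}(x)=DP_n^0(x).$$

{\bf (B)} The nodes are constant and, after an affine change of $x$,
$$c(n,k)=R(q^n,q^k)\,e(n,k),\qquad P_n(x)=D\big(r(x)E_n(x)+r'(x)E'_n(x)\big).$$
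Here $E_n$ is the even $q$-Lommel family (\ref{En}) with the base $q^m$, the functions $R,r,r'$ are rational, and $D\in\D$.

\smallskip
In both cases, $LD=DL_0$, where $L_0$ is the recurrence operator of $P_n^0$ or of $E_n$.}

\paragraph{Remark.} Case (A) has a converse. By (\ref{shift}), any combination of this form has coefficients (\ref{cR}), so it is $q$-hypergeometric as soon as they do not vanish. Case (A) also describes the measure. Suppose that $P^0_n$ is an orthogonal family for all $n\geq 0$. Its functional annihilates $P_n$ at large $n$, and therefore
\begin{equation}
\langle f\rangle_0=\langle\pi f\rangle,\qquad \pi(x)=\sum_n\frac{\langle P_n\rangle_0}{\langle P_n^2\rangle}\,P_n(x),
\end{equation}
where the sum is finite. Thus, the functional of $P_n$ is that of $P_n^0$ divided by a polynomial, plus delta-functions and their derivatives at the zeroes of this polynomial.

\paragraph{Example: orthogonal series $_{l+4}\phi_{l+3}$.} The Darboux transformations cannot be dropped from Theorem 1, as the following standard construction shows. Let $p_n$ be the monic Askey-Wilson polynomials. Multiply their weight by $1-a_2q^lx+a_2^2q^{2l}$, which vanishes at $x_*=a_2q^l+a_2^{-1}q^{-l}$. By the Christoffel formula \cite{Ch}, the new orthogonal polynomials are
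\begin{equation}
P_n(x)=\frac{p_{n+1}(x)-\theta_np_n(x)}{x-x_*},\qquad\theta_n=\frac{p_{n+1}(x_*)}{p_n(x_*)} .
\end{equation}
After the exchange $a_1\leftrightarrow a_2$, the series for $p_n(x_*)$ has at most $l+1$ terms, so that $\theta_n$ is rational in $q^n$. Multiplying the new weight by $\prod_{j<l}(1-a_2q^jx+a_2^2q^{2j})$ gives the Askey-Wilson weight with $a_2\to a_2q^{l+1}$. Hence, $P_n$ has the form (A) with these parameters. The $\kappa_j$ are rational, since they are determined by the top $l+1$ coefficients of $P_n$. For generic parameters, no $c(n,k)$ vanishes, as one sees at $a_2=0$. Each linear factor $1-\zeta_i(n)q^k$ of $\tau$ adds an upper parameter $q\zeta_i(n)$ and a lower parameter $\zeta_i(n)$ to the series.

\subsection{Lower parameters independent of the degree}\label{lower}

Suppose that the denominator of $1/F$ is, up to a monomial, a polynomial in $K$ alone. Then $\nu$ in sec.\ref{zp} does not decrease with $j$, except on the lines $K={\rm const}$. Placing the zeroes of $U$ and $V$ exactly at the jumps of $\nu$, we get $\tau=1$. For the Askey type, this means that $l=0$ and $P_n=P_n^0$.

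For the Lommel type, normalize $V$ by $V(0)=1$. Then $U$ is a polynomial of degree $2m$. By (\ref{Ninf}) or its inverted version, $g\propto(1-K^{2m})(1-\gamma K^{2m})$, where $\gamma$ is an odd power of $q^m$. Equation (\ref{eq}) becomes
\begin{equation}\label{pure}
g(K)=A(N)V(t)V(qt)+b(N)U(s)V(t)+\frac{u(N)}{A(N/q)}U(s)U(qs).
\end{equation}
Reduce it modulo $U(s)$, take the logarithm and expand in $N^2$. We find that, for each $r\ge1$,
\begin{equation}\label{ps}
\gamma_rs^{2r}-(1+q^r)\Big(\sum_i\beta_i^r\Big)s^r\quad\hbox{is constant modulo }U(s).
\end{equation}
Here $V=\prod_i(1-\beta_it)$, while $\gamma_r=m(1+\gamma^{r/m})$ if $m$ divides $r$, and $\gamma_r=0$ otherwise. If $m$ does not divide $r$, then $s^r$ takes different values at the roots of $U$, so that $\sum_i\beta_i^r=0$. Hence, $V$ is a polynomial in $t^m$. Then (\ref{ps}) at $r=m$ shows that $U$ is a polynomial in $s^m$.

We can therefore put $m=1$, $U=(s-q)(s-a)$ and $V=(1-\beta_1t)(1-\beta_2t)$. If $a=0$, then $\beta_2=0$. Comparing (\ref{ps}) at $s=0$ and at $s=q$ for all $r$, we get $\{q,q\gamma\}=\{\beta_1,q\beta_1\}$.

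If $a\ne0$, we use (\ref{ps}) at $r=1$, its analogue for the expansion in $N^{-2}$, and its analogue for the reduction of (\ref{pure}) modulo $V(t)$. They give
\begin{equation}
\begin{array}{c}
(1+\gamma)(q+a)=(1+q)(\beta_1+\beta_2),\\[3pt]
(1+\gamma^{-1})(q^{-1}+a^{-1})=(1+q^{-1})(\beta_1^{-1}+\beta_2^{-1}),\\[3pt]
(1+\gamma)(\beta_1^{-1}+\beta_2^{-1})=(1+q)(q^{-1}+a^{-1}).
\end{array}
\end{equation}
For $a=-q$, we get $\beta_2=-\beta_1$, and the family is of the Askey type with the base $q^2$. Otherwise, the product of the last two equations gives $\gamma=q^{\pm1}$, and then the $\beta_i$ are determined.

So, apart from the Askey type, and including $a=0$, there are two solutions: $\gamma=1/q$ with $\{\beta_1,\beta_2\}=\{1,a/q\}$, and $\gamma=q$ with $\{\beta_1,\beta_2\}=\{q,a\}$. These are the two ratios (\ref{FE}). Thus, we obtain

\result{{\bf Theorem 2.} If the lower parameters of an orthogonal $q$-hypergeometric family do not depend on $n$, then, at large $n$ and up to an affine change of $x$, it is one of the families (\ref{ask}), (\ref{En}), (\ref{On}) with a base $q^m$, $m\in\Z\setminus\{0\}$.}

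\section{The case $q=1$}\label{qone}

Let now $X(k)$ be a polynomial and $F(n,k)$ a rational function. We consider the orthogonal rational HG families of \cite{BGS} (called quasi-orthogonal there), with non-zero terms as in (\ref{def}). The structure theorem of \cite[sec.1.3.1]{BGS} states that, up to a factor $R(n,k+1)/R(n,k)$ with a rational $R$, one of the following holds:
\begin{itemize}
\item[(a)] $\deg X\le2$, and the ratio $c(n,k+1)/c(n,k)$ is $(k-n)v(k+n)$ divided by a polynomial in $k$, where $\deg v\le1$;
\item[(b)] $X$ is constant and, with a quadratic polynomial $v$,
\begin{equation}\label{b}
\frac{c(n,k+1)}{c(n,k)}=\frac{(k-n)(k-n-\alpha)\,v(k+n)}{(k+1)(k+\delta)} .
\end{equation}
\end{itemize}
The two questions of \cite{BGS} are which $\alpha$, $\delta$ and $v$ occur in (b), and which factors $R$ are possible.

The arguments of secs.3 and 4 use only the action of the shifts, and they carry over with the following dictionary. The shifts are additive, $s=k-n$, $t=k+n$, the special curves are the lines $m_1n+m_2k={\rm const}$, and the classes are the points of $\C/\Z$. In sec.\ref{lead}, one puts $k=n+\alpha+\epsilon$, and (\ref{key}) becomes $[A](z)=[g](z+\alpha)-[V](2z+\alpha)$. In sec.\ref{two}, the relation $\alpha^r=q^l$ becomes $r\alpha=l$, so the conclusion that $r$ divides $l$ now says that $\alpha$ is an integer.

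\paragraph{Case (b).} Here $[U]=1_0+1_\alpha$ and $[g]=1_0+1_{-\delta}$. If $\alpha\in\Z$, then (\ref{mult}) gives $[V](2z)=2[g](z)$, so that $[g]=1_0+1_{1/2}$ and $[V]=2\cdot1_0$.

If $\alpha\notin\Z$, then $[A]\le0$ by sec.\ref{two}. As in (\ref{Vlow}), this gives $[V]=1_0+1_{-\alpha}$. Comparing the two expressions for $[A]$, we see that $1_{-\delta}-1_{1/2}$ is invariant under the shift by $\alpha$. Hence, it is zero.

In both cases, $\delta$ is a half-integer, and the roots of $v$ are congruent to $0$ and $-\alpha$ modulo $\Z$. These are the data of the even Lommel family $E^{(c)}_n={}_4F_1(-n,1-n-c,n+c,n+1;\frac12;x)$ of \cite{BGS}, with $c\equiv\alpha$. The last three steps of sec.\ref{LD} then apply, with (\ref{ee}) replaced by its limit
\begin{equation}
\frac{e'}{e}=\frac{2k}{(n+k)(n-k+c)},\qquad \frac{T_ne}{e'}\ \propto\ \frac{(n+k)(n+k+1)(n+k+c)}{k\,(n-k+1)} .
\end{equation}

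\paragraph{Case (a).} We follow sec.\ref{AD}, with $U=s-1$, and with $V$ linear or constant. There is now only one limit, $k\to\infty$, and $F=O(k^2)$. If $V$ is linear, then $F+X$ is bounded and $R$ has a finite non-zero limit, so that $F^0/F=1+O(k^{-2})$. If $V$ is constant, then $F+X=O(k)$ and $F^0/F=1+O(k^{-1})$. In both cases, we obtain the counterpart of (\ref{quad}): the polynomial $g+XUV$, with the shifted $V$, has degree at most 2 in $k$. It is therefore a combination of $V(t)V(t+1)$, $U(s)V(t)$ and $U(s)U(s+1)$, which is the 3-term relation for $P^0_n$. These $P_n^0$ are the Wilson polynomials or their degenerations \cite{VZ,VS}. The expansion of $\tau$ in the basis (\ref{shift}) goes as before. Thus, we obtain

\result{{\bf Theorem 3.} At $q=1$, every orthogonal rational HG family with non-zero terms is a Darboux transform, with coefficients rational in $n$, of the Wilson family, of one of its degenerations, or of $E^{(c)}_n$, up to an affine change of $x$. In (\ref{b}), one necessarily has $\delta\in\frac12+\Z$, and the roots of $v$ are congruent to $0$ and $-\alpha$ modulo $\Z$.}

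\section{Conclusion}

We have shown that the 3-term relation alone determines an orthogonal $q$-hypergeometric series up to a Darboux transformation, however many parameters it has. The maximality of the Askey-Wilson polynomials proposed in \cite{CMMS} holds for degree-dependent parameters after two corrections. One has to allow Darboux transformations, and one has to add the $q$-Lommel polynomials, which occur only in the monomial basis.

Several questions remain. We have not enumerated the rational Darboux transformations of each reference family. Accordingly, for series with non-zero terms, the first question of \cite{BGS} is answered, while the second is reduced to this enumeration. Our definition excludes roots of unity, finite families, and series with vanishing terms, such as the Hermite polynomials in the monomial basis. Finally, we have not considered the $p$-term relations with $p>3$ discussed in \cite{CMMS}.

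\appendix

\section{Notation}

We use the standard notation of \cite{GR}:
\begin{equation}
(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i),\qquad(a_1,\ldots,a_r;q)_k=\prod_{i=1}^r(a_i;q)_k,
\end{equation}
\begin{equation}
{}_r\phi_s\left(\begin{array}{c}a_1,\ldots,a_r\\ b_1,\ldots,b_s\end{array}\Big|\,q,z\right)=\sum_{k\ge0}\frac{(a_1,\ldots,a_r;q)_k}{(q,b_1,\ldots,b_s;q)_k}\Big[(-1)^kq^{k(k-1)/2}\Big]^{1+s-r}z^k .
\end{equation}
A non-zero rational function $f(z)$ behaves as $z^{\deg f}$ at infinity and as $z^{\ord f}$ at zero. The number $[f](z)$ is the sum of its orders at the points $zq^i$, $i\in\Z$, with poles counted negatively. Thus, $[f]$ is a finitely supported function on the group of classes $\C^*/q^\Z$. The roots of unity embed into this group. The quantities $\deg f$, $\ord f$ and $[f]$ do not change when $f$ is multiplied by $R(qz)/R(z)$ with a rational $R$, and they determine $f$ up to such a factor and a constant.

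\end{document}
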